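# Kekulé ground states and seams on wide carbon tubules of arbitrary chirality

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Bond order in half-filled carbon tubules is determined rigorously in the Su-Schrieffer-Heeger model, with no restriction on the size of the unit cell. The results cover every chirality $(m,n)$, every coupling above the value at which the flat sheet dimerizes, and every sufficiently large circumference $R$. (1) When $m-n$ is a multiple of three, every defect of the Kekulé structure costs a fixed energy, however long the tubule is. Outside a discrete set of couplings there are exactly three ground states. They are commensurate and exponentially close to the Kekulé patterns of the sheet. (2) When $m-n$ is not a multiple of three, no chain-like distortion is a ground state. The lowest states are again Kekulé structures, except on a fraction of order $1/R$ of the sites. These sites contain a seam that runs along the whole tubule, with an energy of order one per unit length.

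## I. INTRODUCTION

A carbon tubule is a honeycomb sheet rolled up along a lattice vector $(m,n)$ [1]. With equal bonds it is a metal if $3\mid m-n$ and a semiconductor otherwise [2]. We use the words metallic and semiconducting for these two classes, whatever the distortion.

Harigaya and Fujita [3] asked which bond patterns the Su-Schrieffer-Heeger (SSH) model [4] selects. They solved the self-consistency equations numerically for the tubules (5,5), (6,4), (7,3) and (8,2), mainly at coupling $\lambda=0.2$, with a scan up to $\lambda=1.4$ for (5,5). They found Kekulé structures on the metallic tubules. On the semiconducting ones the Kekulé pattern does not close around the circumference, and they found polyacetylene-like chains. Later studies used continuum approximations [5] or density functional calculations [6]. These works compare candidate patterns and do not prove global minimality.

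Proofs exist for rings [7] and for the flat sheet. Frank and Lieb [8] showed by reflection positivity that the minimal energy per site of the sheet is attained by a pattern with at most three bond values. Gontier, Roussigné and Séré [9] minimized within that family and showed that the minimizers are Kekulé patterns above a critical coupling $\lambda_c$.

These results do not settle the problem for tubules. A chiral tubule has no mirror plane. Cutting it open costs an energy proportional to its length, which is as large as the energy of a defect line along the axis. I know of no earlier theorem that identifies the global minimizers on a chiral tubule.

This paper treats all sufficiently wide tubules in the whole range $\lambda>\lambda_c$. For metallic tubules, Theorem 1 proves the Kekulé conclusion of Ref. [3] in this range, for all chiralities and against competitors of every period. For semiconducting tubules, Theorem 2 shows that the chain-like conclusion fails in this range: the misfit forces a line of defects but does not destroy the Kekulé order. Misfit lines are familiar in other settings, such as particle packings on cylinders [10] and the "phason lines" that Fujita and co-workers drew on fullerene cages.

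Section II defines the model, proves a reflection inequality with a local remainder, and transfers it to tubules. Section III treats metallic tubules and Sec. IV semiconducting ones. Section V states what remains open.

## II. MODEL AND FORMALISM

### A. The energy

The Hamiltonian is that of Ref. [3],

$$H=\sum_{\langle i,j\rangle,\sigma}(-t_0+\alpha y_{ij})(c^\dagger_{i\sigma}c_{j\sigma}+{\rm H.c.})+\frac K2\sum_{\langle i,j\rangle}y_{ij}^2 ,$$

with independent classical bond variables and one electron per site. Put

$$\lambda=\frac{2\alpha^2}{\pi Kt_0},\qquad h=\frac1{\pi\lambda},\qquad x_{ij}=h\Big(1-\frac{\alpha y_{ij}}{t_0}\Big).$$

Lengths are measured in units of the bond length. Let $\mathbf a_1,\mathbf a_2$ be primitive lattice vectors at $60^\circ$. The tubule is the sheet modulo $\mathbf R=m\mathbf a_1+n\mathbf a_2$, and $R=|\mathbf R|$. The vectors with $3\mid m-n$ form the Kekulé lattice $\mathcal L_K$.

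A *configuration* is a real function $x$ on the bonds of the sheet with two independent periods, which may be arbitrarily large. It lives on the tubule if $\mathbf R$ is a period. Let $T=T(x)$ be the symmetric matrix with entries $x_{ij}$. The *star* $x_v\in\mathbb R^3$ lists the three bonds at a site $v$. We write $\langle\cdot\rangle$ for the average over sites, and $\tau$, $\tau_{\mathbf R}$ for the trace per site on the sheet and on the tubule.

In units of $t_0/h$, the energies per site are

$$e(x)=\tfrac12\langle|x_v-h\mathbf 1|^2\rangle-\tau|T|,\qquad e_{\mathbf R}(x)=\tfrac12\langle|x_v-h\mathbf 1|^2\rangle-\tau_{\mathbf R}|T| ,\tag{1}$$

where $\mathbf 1=(1,1,1)$. Let $e^*_{\mathbf R}=\inf_xe_{\mathbf R}(x)$. A *ground state* is a configuration attaining this infimum.

We may restrict to $|x_{ij}|\le h+2$, and we do so throughout. Indeed, let $Z=\operatorname{sgn}T(x)$. Replacing $|T(x')|$ by $ZT(x')$ in (1) gives an upper bound on the energy of $x'$ that is exact at $x'=x$. Its unique minimum is at $x'_{ij}=h+Z_{ij}\in[h-1,h+1]$.

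Positive constants $c,C$ may change from line to line. They never depend on $\mathbf R$, on $x$ or on its periods. For a Hermitian matrix $T$ we shall use

$$\operatorname{Tr}|T|=\frac2\pi\int_0^\infty\ln|\det(1+iT/\omega)|\,d\omega .\tag{2}$$

Traces per site are limits of those on large finite pieces or quotients, by polynomial approximation.

### B. Kekulé patterns of the sheet

A *mirror line* is the perpendicular bisector of a bond. There are three families of such lines. A configuration invariant under all the corresponding reflections is called *symmetric*. Equivalently, the bond values alternate around every hexagon. A symmetric configuration is $\mathcal L_K$-periodic and is determined by its star at any one site.

For $\xi\in\mathbb R^3$, let $g(\xi)$ be $\tau|T|$ for the symmetric configuration with star $(|\xi_1|,|\xi_2|,|\xi_3|)$. It is invariant under permutations of the $\xi_j$. It equals $|T|_{vv}$ at every site, because the reflections act transitively on sites. Put

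$$\varepsilon(\xi)=\tfrac12|\xi-h\mathbf 1|^2-g(\xi),\qquad e_\infty=\min\varepsilon .$$

Let $\mathcal S$ be the set of minimizers, and $\mathcal K$ the set of symmetric configurations with stars in $\mathcal S$.

Define $\lambda_c$ as the least number such that, for all $\lambda>\lambda_c$, no element of $\mathcal S$ has three equal entries. Theorem 1.2(i) of Ref. [9] states that no minimizer has three equal entries when the rigidity $\mu=2h$ is below a positive constant $\mu_c$. Hence $\lambda_c<\infty$. The numerical value $0.888$ given there for $\mu_c$ corresponds to $\lambda\approx0.72$; our proofs do not use it. **From now on $\lambda>\lambda_c$ is fixed.**

**Lemma 1.** *(i) Each element of $\mathcal S$ is a permutation of some $(s,w,w)$ with $s>w>0$. For the corresponding $\kappa\in\mathcal K$, the spectrum of $|T(\kappa)|$ starts at $s-w$, on the sheet and on every metallic tubule.*

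*(ii) $\mathcal S$ is finite, and $\varepsilon(\xi)-e_\infty\ge c\operatorname{dist}(\xi,\mathcal S)^p$ on $|\xi_j|\le h+2$, for some $p\ge2$.*

*(iii) There is a set $\mathcal E$ of couplings, finite in $[\lambda_1,\infty)$ for each $\lambda_1>\lambda_c$, such that for $\lambda\notin\mathcal E$ the set $\mathcal S$ has three elements and $p=2$.*

The form of the minimizers, the gap, and the idea of increasing $\xi_1\xi_2\xi_3$ are from Ref. [9]. We include a derivation because (iii) needs it.

*Proof.* Minimizers are nonnegative, since changing a negative entry to its absolute value lowers $\varepsilon$. For $\xi\ge0$ let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of $\xi$, and let $\gamma^2=\sigma_1^2-3\sigma_2$.

The hexagons fall into three classes. In class $j$, two consecutive bonds have product $q_j=\xi_k\xi_l$, where $\{j,k,l\}=\{1,2,3\}$. Comparing matrix entries gives, on either sublattice,

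$$T^2=\gamma^2+V\operatorname{diag}(q)V^*,$$

where $V$ is the incidence matrix of sites and hexagons.

The Bloch matrix $V(\mathbf k)$ is $3\times3$ with entries of modulus one, and has rank one at $\mathbf k=0$. The spectrum of $|T|$ therefore starts at $\gamma$. The same holds on a metallic tubule, where $\mathbf k=0$ is allowed.

The matrix $V^*V$ has diagonal entries $3$. Its off-diagonal entries all have modulus $|\phi|$, where $\phi=\sum e^{i\mathbf k\cdot\mathbf d}$ over three shortest lattice vectors $\mathbf d$ at $120^\circ$. With $u=\omega^2+\gamma^2$, it follows that

$$\det(\omega^2+T^2(\mathbf k))=u^3+3\sigma_2u^2+\sigma_1\sigma_3(9-|\phi|^2)u+\sigma_3^2|\det V|^2 .$$

By (2), $g$ has a positive derivative in $\sigma_3$ at fixed $\sigma_1,\sigma_2$.

Fixing $\sigma_1,\sigma_2$ fixes the elastic energy and leaves the circle

$$\xi_j=\tfrac13\sigma_1+\tfrac23\gamma\cos(\theta+2\pi j/3),\qquad\sigma_3={\rm const}+\tfrac2{27}\gamma^3\cos3\theta .$$

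A minimizer has $\gamma>0$, hence $\cos3\theta=1$. It is thus a permutation of $(s,w,w)$ with $s-w=\gamma$.

Testing $T$ against the adjacency matrix of the bonds of the first type gives $g(\xi)\ge\xi_1$, with equality at $(s,0,0)$. Hence $\varepsilon(s,z,0)\le\varepsilon(s,0,0)-hz+z^2/2$, which excludes $w=0$. This proves (i). The formula for $\sigma_3$ also shows that the Hessian of $\varepsilon$ at $(s,w,w)$ is positive in the direction $(0,1,-1)$. By symmetry this direction decouples from the other two.

Now write $(s,w,w)=r\,\mathbf n(\sigma)$, where $|\mathbf n|=1$ and $\sigma\in[1,\sqrt3]$ is the sum of the entries of $\mathbf n$. With $G(\sigma)=g(\mathbf n(\sigma))$,

$$\varepsilon=\tfrac12r^2-r\,[G(\sigma)+h\sigma]+\tfrac32h^2 .$$

Minimizers correspond to maximizers of $G+h\sigma$, and are nondegenerate if $G''<0$ there. Because of the gap, $G$ is analytic on $[1,\sqrt3)$. It is not affine, since the endpoints are not maximizers.

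Maximizers are nondecreasing in $h$. For $\lambda\ge\lambda_1$ they therefore lie in a fixed compact subinterval of $[1,\sqrt3)$, where $G''$ has finitely many zeros. Between consecutive zeros there is at most one critical point $\sigma^{(i)}(h)$. So $\mathcal S$ is finite, and the Łojasiewicz inequality for analytic functions, with compactness, gives (ii).

Each zero of $G''$ is critical for only one $h$. The critical value at $\sigma^{(i)}(h)$ has $h$-derivative $\sigma^{(i)}(h)$, so two different critical values agree for at most one $h$. This proves (iii). ∎

Let $\gamma_0$ be the least value of $s-w$ on $\mathcal S$. Fix a tolerance $\delta>0$ such that $6\delta<\gamma_0$ and distinct elements of $\mathcal S$ are more than $2\delta$ apart. Here, and in $d_v=\operatorname{dist}(x_v,\mathcal S)$, we use the maximum norm. The tolerance may be arbitrarily small.

**Definition.** A site $v$ is *regular with phase* $\kappa\in\mathcal K$ if $|x-\kappa|\le\delta$ on the nine bonds that touch $v$ or its neighbors. Otherwise it is a *defect*. The fraction of sites that are defects is $\rho(x)$.

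One star determines the phase. Hence *regular sites of the sheet that are adjacent, or have a common neighbor, have the same phase.*

A configuration is *chain-like* if it is invariant under a shortest lattice vector $\mathbf a$, as any array of parallel *trans*-polyacetylene chains is. Such a configuration has $\rho=1$. Indeed, if $v$ were regular, $v+\mathbf a$ would be regular with a different phase, although the two sites have a common neighbor.

### C. The cost of a defect

Fix a family $D$ of mirror lines. Two consecutive lines bound a strip $S$ containing one zigzag chain. Define the *folded* configuration $x^S$ by replacing the bonds that cross these two lines by their absolute values, and then reflecting $S$ repeatedly.

Number the bonds of a hexagon cyclically, so that its line in $D$ crosses bonds 1 and 4. Its *asymmetry* is

$$\sqrt{|x_1x_4|}\;\big|\,|x_2x_3|-|x_5x_6|\,\big| .$$

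For $\beta>0$, let $n_D(x)$ be the number per site of hexagons with asymmetry at least $\beta$.

**Lemma 2.** *There is $c_\beta>0$ such that every configuration satisfies*

$$\tau|T(x)|+c_\beta\,n_D(x)\le\operatorname{avg}_S\tau|T(x^S)| ,\tag{3}$$

*where the average is over the strips in one period.*

Without the term $c_\beta n_D$ this is the chessboard estimate used in Ref. [8], which rests on fermionic reflection positivity [7,11]. Chessboard estimates with open ends, as in the second step below, appear in Ref. [12].

*Proof.* Wrap the sheet along the lines, with a period of $\ell\ge3$ hexagons, so that the strips become rings. Each ring carries its own bond values and the absolute values of its outgoing bonds. A *stack* $W$ is a finite sequence of consecutive rings, each obtained from a ring of $x$ by reflections in $D$. Adjacent rings are joined by bonds having the prescribed absolute values and arbitrary signs. The two ends are open.

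*Step 1: one reflection.* Cut $W$ at a junction into two parts with matrices $T_1,T_2$. Write the diagonal matrix of junction bonds as $M=U|M|$, with $U$ a diagonal matrix of signs. Let $W_j$ be part $j$ joined to its mirror image by $|M|$.

In each part, the ends of the junction bonds lie on one sublattice. The restriction of $(\omega+iT_j)^{-1}$ to these sites therefore equals the restriction $P_j$ of the positive matrix $\omega(\omega^2+T_j^2)^{-1}$. Put

$$A=|M|^{1/2}P_1|M|^{1/2},\qquad B=U|M|^{1/2}P_2|M|^{1/2}U .$$

The Schur complement formula gives

$$\det(\omega+iT_W)=\det(\omega+iT_1)\det(\omega+iT_2)\det(1+AB).$$

Applying it also to $W_1,W_2$, and using (2), we obtain

$$\tfrac12\operatorname{Tr}|T_{W_1}|+\tfrac12\operatorname{Tr}|T_{W_2}|-\operatorname{Tr}|T_W|=\frac1\pi\int_0^\infty\ln\frac{\det(1+A^2)\det(1+B^2)}{\det(1+AB)^2}\,d\omega .\tag{4}$$

We use a form of Hua's identity [13], which is checked by expanding:

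$$1+B^2=(1+BA)(1+A^2)^{-1}(1+AB)+(B-A)(1+A^2)^{-1}(B-A).$$

It shows that the integrand of (4) is $-\ln\det(1-Q)\ge\operatorname{Tr}Q\ge0$, where

$$Q=(1+B^2)^{-1/2}(B-A)(1+A^2)^{-1}(B-A)(1+B^2)^{-1/2}.$$

For $\omega\ge h+2$ we have $\|A\|,\|B\|\le1$, and so $\operatorname{Tr}Q\ge\frac14\sum_{ij}|A_{ij}-B_{ij}|^2$.

Consider the entry indexed by bonds 1 and 4 of a hexagon on the junction. The Neumann series gives, uniformly in $W$ and $\ell$,

$$|A_{14}|=\omega^{-3}\sqrt{|x_1x_4|}\,|x_2x_3|+O(\omega^{-5}),$$

and the same for $|B_{14}|$ with $x_5x_6$. If the asymmetry is at least $\beta$, then $|A_{14}-B_{14}|\ge\beta/(2\omega^3)$ for all $\omega$ above some $\omega_\beta$. Different hexagons give different entries. Hence (4) is at least $c_\beta$ times the number of such hexagons on the junction, with $c_\beta$ independent of $\ell$.

*Step 2: iteration.* Let $E(S)$ be the trace of $|T|$ over one ring of the infinite cylinder carrying $x^S$. Define

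$$\Gamma(W)=\operatorname{Tr}|T_W|+c_\beta\,\#\{\text{hexagons of }W\text{ with asymmetry}\ge\beta\}-\sum_{S\in W}E(S).$$

Step 1 gives $\Gamma(W)\le\frac12\Gamma(W_1)+\frac12\Gamma(W_2)$.

Call a junction *even* if its bonds are nonnegative and its two rings are mirror images. Let $\Gamma_k$ be the supremum of $\Gamma$ over stacks with at most $k$ uneven junctions.

A stack with none is a piece of some $x^S$. Since $\operatorname{Tr}|PTP|\le\operatorname{Tr}P|T|P$ for any finite-rank projection $P$, we have $\Gamma_0\le0$. Deleting the uneven junctions shows that $\Gamma_k\le C\ell k<\infty$.

If $W$ has exactly $k\ge1$ uneven junctions, cut at the $\lceil k/2\rceil$-th. Then $W_1$ has at most $k-1$ of them and $W_2$ at most $k$. Thus $\Gamma_k\le\frac12\Gamma_{k-1}+\frac12\Gamma_k$, and $\Gamma_k\le0$ by induction.

Finally, take $W$ to be a long piece of $x$ and divide by the number of sites. Letting its length and then $\ell$ tend to infinity gives (3). ∎

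**Proposition 3.** *Every configuration satisfies*

$$e(x)\ge e_\infty+c_0\langle d_v^{\,p}\rangle+c_1\rho(x),\tag{5}$$

*where $c_0>0$ depends only on $\lambda$, and $c_1>0$ only on $\lambda$ and $\delta$.*

*Proof.* Write $e(x)=\langle\varepsilon(x_v)\rangle+\Phi(x)$, with $\Phi(x)=\langle g(x_v)\rangle-\tau|T(x)|$. Folding preserves $\langle g(x_v)\rangle$ on average over $S$. Lemma 2 therefore gives

$$\Phi(x)\ge c_\beta n_D(x)+\operatorname{avg}_S\Phi(x^S).\tag{6}$$

*First we show that $\Phi\ge0$.* This step adapts Ref. [8]. Call a bond *happy* if it is nonnegative and the absolute values on its two end stars are mirror images. Let $q(x)$ be the number of unhappy bonds per site.

Where all bonds are happy, $x$ agrees locally with a nonnegative symmetric configuration. Approximating $|T|$ by a polynomial therefore shows that for each $\eta>0$ there is a least $k_\eta\in[0,\infty)$ such that $\Phi\ge-\eta-k_\eta q$ for all configurations.

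Folding makes the bonds crossing the lines of $D$ happy and does not change the status of bonds inside the strip. So $\operatorname{avg}_Sq(x^S)\le\frac23q(x)$ for some $D$. By (6), $k_\eta\le\frac23k_\eta$. Hence $k_\eta=0$ for every $\eta$, and $\Phi\ge0$.

*Next we fold twice.* Use (6) for $D$ and then for another family $D'$. Since $\Phi\ge0$,

$$\Phi(x)\ge c_\beta\operatorname{avg}_Sn_{D'}(x^S).$$

Call four consecutive bonds $x_1,\dots,x_4$ of a hexagon an *arc*. Let $D$ be the family crossing bonds 1 and 4, and $S$ the strip containing bonds 2 and 3. In $x^S$ the hexagon becomes $(|x_1|,x_2,x_3,|x_4|,x_3,x_2)$. Its asymmetry for either other family is

$$\sqrt{|x_2x_3|}\;\big|\,|x_1x_2|-|x_3x_4|\,\big| .\tag{7}$$

Averaging over the three choices of $D$, we find that $\Phi(x)$ is at least a positive constant times the number per site of arcs on which (7) is at least $\beta$.

*Finally we locate the defects.* Suppose that on the three hexagons around $v$ all stars lie in $\mathcal S$ and (7) vanishes for all arcs. The bonds are then positive, and on each hexagon

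$$x_1x_2=x_3x_4=x_5x_6,\qquad x_2x_3=x_4x_5=x_6x_1 .$$

Both common values equal $(x_1\cdots x_6)^{1/3}$, so $x_i=x_{i+2}$. The nine bonds around $v$ thus coincide with those of an element of $\mathcal K$.

By compactness there is $\beta>0$ such that the three hexagons around any defect contain either a site with $\varepsilon-e_\infty\ge\beta$ or an arc on which (7) is at least $\beta$. Each site or arc serves boundedly many defects. Hence $e(x)-e_\infty\ge c\rho(x)$.

Lemma 1(ii) and $\Phi\ge0$ also give $e(x)-e_\infty\ge c\langle d_v^{\,p}\rangle$. Averaging the two bounds proves (5). ∎

### D. From the sheet to the tubule

Defects may close the gap, and $|T|$ is then not a sufficiently local function of $x$. We replace it by a smooth majorant and charge the difference to the defects.

Let $\eta=\frac12\min(c_1,\gamma_0)$. Choose a smooth function $f$ with $|z|\le f(z)\le|z|+\eta$ everywhere and $f(z)=|z|$ for $|z|\ge\eta$. On the sheet, put

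$$F_v(x)=\tfrac12|x_v-h\mathbf 1|^2-f(T)_{vv}.$$

Define $F_v^{\mathbf R}(x)$ in the same way on the tubule.

**Lemma 4.** *(i) $e_{\mathbf R}(x)\ge\langle F^{\mathbf R}_v(x)\rangle$, with equality if the tubule is metallic and $x$ has no defects. Also $F_v(\kappa)=e_\infty$ for $\kappa\in\mathcal K$.*

*(ii) $\langle F_v(x)\rangle\ge e_\infty+c\,[\rho(x)+\langle d_v^{\,p}\rangle]$.*

*(iii) For every $k$, $\;|F_v^{\mathbf R}(x)-F_v(x)|\le C_kR^{-k}$.*

*(iv) If $|x-x'|\le\zeta$ within distance $r\ge1$ of $v$, then $|F_v(x)-F_v(x')|\le C\zeta+C_kr^{-k}$ for every $k$. The same holds for $F^{\mathbf R}_v$.*

*Proof.* The inequality in (i) follows from $f(z)\ge|z|$. A configuration without defects has a single phase $\kappa$, so $\|T(x)-T(\kappa)\|\le3\delta$. Then $|T(x)|\ge\gamma_0-3\delta>\eta$ and $f(T)=|T|$. This gives the rest of (i).

For (ii), work on a large torus whose periods are periods of $x$ and belong to $\mathcal L_K$. Let $\psi\ne0$ be supported on regular sites, and split it by phase as $\psi=\sum_\kappa\psi_\kappa$. Sites of different phases have no common neighbor, so the vectors $T\psi_\kappa$ have disjoint supports. Moreover,

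$$\|T\psi_\kappa\|\ge\|T(\kappa)\psi_\kappa\|-3\delta\|\psi_\kappa\|\ge(\gamma_0-3\delta)\|\psi_\kappa\| .$$

Hence $\|T\psi\|>\eta\|\psi\|$. The number of eigenvalues in $[-\eta,\eta]$ is therefore at most the number of defects. In the limit,

$$\tau\,(f(T)-|T|)\le\eta\rho\le\tfrac12c_1\rho ,$$

and (ii) follows from (5).

By Jackson's theorem, $f$ is approximated on the bounded spectral interval to within $C_kr^{-k}$ by polynomials of degree less than $r$. Their diagonal entries involve only closed walks shorter than $r$. A closed walk shorter than $R$ cannot wind around the tubule, which proves (iii). The same approximation proves (iv) for $\zeta=0$. For general $\zeta$, first change the bonds within distance $r$ and use the bound $\|f(T)-f(T')\|\le C\|T-T'\|$, valid for smooth $f$. ∎

## III. KEKULÉ STRUCTURES IN METALLIC TUBULES

**Theorem 1.** *Let $\lambda>\lambda_c$. There are $c,C,R_0>0$, depending only on $\lambda$ and $\delta$, such that the following holds for every tubule with $3\mid m-n$ and $R\ge R_0$.*

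*(a) The infimum $e^*_{\mathbf R}$ equals the infimum over configurations without defects, and every configuration satisfies*

$$e_{\mathbf R}(x)\ge e^*_{\mathbf R}+c\,\rho(x).\tag{8}$$

*In particular, every ground state is within $\delta$ of a single Kekulé pattern on all bonds.*

*(b) If $\lambda\notin\mathcal E$, there are exactly three ground states. They are $\mathcal L_K$-periodic and are translates of one another. Each is within $Ce^{-cR}$ of an element of $\mathcal K$, and its electronic gap is*

$$E_{\rm g}=2\pi\lambda t_0\,[\,s-w+O(e^{-cR})\,].$$

Lemma 4 alone leaves a small error on every site. On a very long tubule these errors could outweigh the cost of a few defects. The proof therefore first removes the long regions without defects, and compares with the sheet only on the rest.

*Proof of (a).* Let $e^0$ be the infimum of $e_{\mathbf R}$ over configurations without defects. Testing with $\kappa\in\mathcal K$ and using Lemma 4 gives

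$$e^0\le e_\infty+C_kR^{-k}.\tag{9}$$

It suffices to prove $e_{\mathbf R}(x)\ge e^0+c\rho(x)$ when $x$ has defects.

*Slabs and segments.* Choose $\mathbf t\in\mathcal L_K$ with axial component $L\in[R,R+3]$. Divide the tubule into slabs of axial length $L$. They are translates of one another by multiples of $\mathbf t$, and each has at most $CR^2$ sites. Some multiple of $\mathbf t$ is a period of $x$. All sums and counts below refer to one such period, which has $N$ sites and $N_d\ge1$ defects.

Call a slab *flat* if it has no defects and $d_v\le R^{-3}$ at all its sites. A maximal run of slabs without defects has one phase. If the run contains at least two flat slabs, its *segment* is the region from the middle of its first flat slab to the middle of its last. Bonds are assigned to segments by their midpoints. There are at most $N_d$ segments.

Let $x^{(j)}$ be the periodic repetition of $x$ on segment $j$, using the appropriate multiple of $\mathbf t$. It is within $\delta$ of the phase $\kappa_j$ of that segment, so $e_{\mathbf R}(x^{(j)})\ge e^0$. Let $x'$ be obtained from $x$ by putting $\kappa_j$ on each segment $j$.

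*Errors at the cuts.* For a site in segment $j$ we compare $x$ with $x^{(j)}$, and $x'$ with $\kappa_j$. For a site outside the segments we compare $x$ with $x'$. Let $r$ be the axial distance from the site to the nearest end of a segment.

- If $r\le R/5$, the compared configurations differ by at most $2R^{-3}$ within distance $R/5$, because the cuts lie in the middle of flat slabs.
- If $r>R/5$, they agree within distance $r-1$.

There are $O(R)$ sites per unit axial length. By Lemma 4(iv), the total error per cut, in either $F$ or $F^{\mathbf R}$, is at most

$$CR^2\cdot R^{-3}+CR\sum_{r>R/5}r^{-3}\le C/R .$$

Let $N_{\rm in}$ and $N_{\rm out}$ count the sites inside and outside the segments. Lemma 4(i) now gives

$$Ne_{\mathbf R}(x)\ge N_{\rm in}e^0+\sum_{\rm out}F_v^{\mathbf R}(x')-CN_d/R,\tag{10}$$

$$\sum_{\rm out}F_v(x')\ge\sum_{\rm all}F_v(x')-N_{\rm in}e_\infty-CN_d/R .\tag{11}$$

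*The remaining region.* Let $\nu$ be the number of non-flat slabs outside the segments. Each contains a defect or a site with $d_v>R^{-3}$, and $x'=x$ on and near it. Lemma 4(ii) therefore gives

$$\sum_{\rm all}F_v(x')\ge Ne_\infty+c\,(N_d+\nu R^{-3p}).\tag{12}$$

There are at most $\nu$ runs. In each run, at most two flat slabs fail to lie wholly inside a segment. Hence $N_{\rm out}\le CR^2\nu$.

Combine (9)–(12), applying Lemma 4(iii) only to the outside sites:

$$N\,[e_{\mathbf R}(x)-e^0]\ge(c-C/R)\,N_d+(cR^{-3p}-C_kR^{2-k})\,\nu .$$

Fix $k>3p+2$. For large $R$ the right side is at least $cN_d/2$. Thus $e^*_{\mathbf R}=e^0$, and (8) follows. ∎

*Proof of (b).* This statement does not involve $\delta$, so we may take $\delta$ smaller. By (a), it suffices to minimize over the three convex sets

$$\mathcal U_\kappa=\{x:\|x-\kappa\|_\infty\le\delta\},\qquad\kappa\in\mathcal K .$$

Put $\Lambda=3(h+2)$ and $Y=1-T^2/\Lambda^2$. On $\mathcal U_\kappa$ we have $0\le Y\le\vartheta:=1-\gamma_0^2/(4\Lambda^2)$, on both the sheet and the tubule. The binomial series gives

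$$|T|=\Lambda\sum_{j\ge0}b_jY^j,\qquad|b_j|\le1 .$$

Let $\varphi$ be any periodic variation on the tubule, and put $\|\varphi\|^2=\langle|\varphi_v|^2\rangle$. This is the trace per site of $T(\varphi)^2$.

The second derivative of $Y^j$ along $\varphi$ is a sum of $O(j^2)$ products. Each contains two factors $T(\varphi)$, at least $j-2$ factors $Y$, and at most two factors $T$. By Cauchy–Schwarz, its trace per site is bounded by $Cj^2\vartheta^j\|\varphi\|^2$. Differentiating once more shows that this trace varies over $\mathcal U_\kappa$ by at most $Cj^3\vartheta^j\delta\|\varphi\|^2$. Terms with $2j<R$ have the same trace per site on the sheet and on the tubule. Summing over $j$, we get on $\mathcal U_\kappa$

$$|e_{\mathbf R}(x)-e(x)|\le C\vartheta^{R/2},\tag{13}$$

$$\partial_\varphi^2e_{\mathbf R}(x)\ge\partial_\varphi^2e(\kappa)-C(\delta+R^2\vartheta^{R/2})\|\varphi\|^2,$$

with $C$ independent of $\delta$.

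Proposition 3 with $p=2$, applied to $\kappa+z\varphi$ for small real $z$, gives $\partial^2_\varphi e(\kappa)\ge\frac23c_0\|\varphi\|^2$. Thus $e_{\mathbf R}$ is strictly convex on $\mathcal U_\kappa$ when $\delta$ is small and $R$ is large, uniformly in the period.

A configuration in $\mathcal U_\kappa$ has finitely many $\mathcal L_K$-translates. They lie in $\mathcal U_\kappa$ and have equal energy. Their average has strictly lower energy unless they all coincide. The problem therefore reduces to the nine-dimensional cube of $\mathcal L_K$-periodic configurations in $\mathcal U_\kappa$, where there is exactly one minimizer $x_\kappa$. Translation by $\mathbf a_1$ permutes the three minimizers cyclically.

By (13), $e(x_\kappa)-e_\infty\le2C\vartheta^{R/2}$. Since $x_\kappa$ has six sites per cell, (5) gives $\|x_\kappa-\kappa\|_\infty\le C\vartheta^{R/4}$. The gap formula follows from Lemma 1(i) and the energy unit $t_0/h=\pi\lambda t_0$. ∎

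## IV. SEAMED KEKULÉ STRUCTURES IN SEMICONDUCTING TUBULES

We say that a configuration has a *seam* if any two cross sections of the tubule are joined by a chain of defects in which consecutive defects lie on a common hexagon.

**Theorem 2.** *Let $\lambda>\lambda_c$. There are $c,C,R_0>0$, depending only on $\lambda$ and $\delta$, such that the following holds for every tubule with $3\nmid m-n$ and $R\ge R_0$.*

*(a) Every configuration has a seam, and $\rho(x)\ge c/R$.*

*(b) Every configuration satisfies $e_{\mathbf R}(x)\ge e_\infty+c\rho(x)$, and*

$$\frac cR\le e^*_{\mathbf R}-e_\infty\le\frac CR .\tag{14}$$

*(c) Every configuration with $e_{\mathbf R}(x)\le e^*_{\mathbf R}+1/R$ has $\rho(x)\le C/R$. Every chain-like configuration has $e_{\mathbf R}(x)\ge e^*_{\mathbf R}+c$.*

The tubule has of order $R$ sites per unit length. In its lowest states, both the excess energy and the number of defects per unit length thus stay between two positive constants, whatever the diameter and chirality.

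*Proof of (a).* Suppose that a closed path of regular sites winds once around the tubule. It lifts to a path on the sheet from $v$ to $v+\mathbf R$, along which the phase $\kappa$ is constant. Since $\mathbf R$ is a period of $x$, the phase at $v+\mathbf R$ is the translate of $\kappa$ by $\mathbf R$. This translate differs from $\kappa$ because $\mathbf R\notin\mathcal L_K$, a contradiction.

Every path that winds once therefore contains a defect. By planar duality on an annulus, either a simple closed path of regular sites separates the two ends, or a chain of defects sharing faces joins them. A separating simple path winds once, so the second alternative holds.

Winding paths can be chosen within a bounded distance of any cross section. There is thus a family of disjoint winding paths with bounded spacing along the axis. Each contains a defect, so $\rho\ge c/R$. ∎

*Proof of (b).* Lemma 4(i)–(iii) gives

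$$e_{\mathbf R}(x)\ge e_\infty+c\rho(x)-CR^{-2}.$$

By (a), the last term is absorbed into $c\rho(x)$ for large $R$. This proves both lower bounds.

For the upper bound, start from $\kappa\in\mathcal K$ on the sheet. Draw lines perpendicular to $\mathbf R$, at spacing $R$ and avoiding the sites. Set to zero every bond that crosses a line. This changes $O(1/R)$ bonds per site. Each change alters the elastic energy and the trace norm of $T$ by $O(1)$, so the new energy per site is at most $e_\infty+C/R$.

The sheet now consists of decoupled ribbons of three kinds. Each is periodic along its length, since the direction perpendicular to $\mathbf R$ is a lattice direction. At least one kind has energy per site at most $e_\infty+C/R$. Rolling up that ribbon, with zero bonds along the cut, gives a configuration on the tubule with the same energy. ∎

*Proof of (c).* The first statement follows by combining the two parts of (b). A chain-like configuration has $\rho=1$, so its energy is at least $e_\infty+c\ge e^*_{\mathbf R}+c-C/R$. ∎

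## V. CONCLUDING REMARKS

Above the critical coupling of the sheet, all wide tubules have Kekulé order. The residue of $m-n$ modulo three decides whether this order is free of defects or carries a seam. Chain-like patterns lose by a fixed energy per site in both classes. No reflection symmetry of the tubule is needed, because all reflections are carried out on the covering sheet.

The results have three limitations.

1. The width $R_0$ is not explicit, and couplings $\lambda\le\lambda_c$ are not treated. The theorems neither confirm nor contradict the numerical findings of Ref. [3] for its four narrow tubules. Those findings concern mainly $\lambda=0.2$, the value taken there as realistic for carbon.
2. The exact count in Theorem 1(b) excludes the discrete set $\mathcal E$, which may be empty. Theorems 1(a) and 2 have no exceptional couplings.
3. The direction and internal structure of the seam are not determined, nor is it shown that the infimum in (14) is attained at a finite period. This is why Theorem 2(c) is stated for all configurations near the infimum.

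## REFERENCES

[1] S. Iijima, Nature **354**, 56 (1991).

[2] N. Hamada, S. Sawada, and A. Oshiyama, Phys. Rev. Lett. **68**, 1579 (1992); R. Saito, M. Fujita, G. Dresselhaus, and M. S. Dresselhaus, Phys. Rev. B **46**, 1804 (1992).

[3] K. Harigaya and M. Fujita, Phys. Rev. B **47**, 16563 (1993); arXiv:cond-mat/9212036.

[4] W. P. Su, J. R. Schrieffer, and A. J. Heeger, Phys. Rev. B **22**, 2099 (1980).

[5] N. A. Viet, H. Ajiki, and T. Ando, J. Phys. Soc. Jpn. **63**, 3036 (1994); C. Chamon, Phys. Rev. B **62**, 2806 (2000).

[6] G. Dumont, P. Boulanger, M. Côté, and M. Ernzerhof, Phys. Rev. B **82**, 035419 (2010).

[7] T. Kennedy and E. H. Lieb, Phys. Rev. Lett. **59**, 1309 (1987); E. H. Lieb and B. Nachtergaele, Phys. Rev. B **51**, 4777 (1995).

[8] R. L. Frank and E. H. Lieb, Phys. Rev. Lett. **107**, 066801 (2011); arXiv:1105.0693.

[9] D. Gontier, T. Roussigné, and É. Séré, *Peierls instability in hexagonal lattices*, arXiv:2510.24230.

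[10] D. A. Wood, C. D. Santangelo, and A. D. Dinsmore, *Self-assembly on a cylinder: a model system for understanding the constraint of commensurability*, arXiv:1307.0587.

[11] E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994).

[12] A. Giuliani, J. L. Lebowitz, and E. H. Lieb, Commun. Math. Phys. **286**, 163 (2009); arXiv:0712.2330.

[13] L.-K. Hua, Acta Math. Sinica **5**, 463 (1955).
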